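\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tih}{\widetilde{h}}
\newcommand{\poly}{\phi_{\textup{poly}}}

\title{A short proof of the invariance principle for the 1D KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05, 82C05}
\keywords{KPZ equation, invariance principle, directed polymer, negative moments}

\begin{document}

\begin{abstract}
Let a discrete one-dimensional surface be updated by a smooth, symmetric, shift-equivariant function of neighboring heights, and then perturbed by weak i.i.d.\ noise. Adhikari and Chatterjee showed that the rescaled surface converges to the Cole--Hopf solution of the KPZ equation. We give a short proof of their theorem. One Lyapunov function bounds all positive and negative moments of the associated polymer partition function, and one estimate on a damped corrector transfers the scaling limit from the polymer to the surface. The proof uses four derivatives of the update rule instead of six, and it corrects the constants in the original statement.
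\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Write $\Z_+=\{0,1,2,\ldots\}$ and $\R_+=[0,\infty)$. The noise is an i.i.d.\ family $(y(x,t))_{x\in\Z,\,t\in\Z_+}$ of centered random variables whose moment generating function $m$ is finite near zero. Its $k$th moment is denoted by $\mu_k$. Given $\psi:\R^2\to\R$ and a positive integer $N$, define a surface by $f_N(\cdot,0)\equiv0$ and
\begin{equation}\label{eq:model}
f_N(x,t)=\psi\bigl(f_N(x-1,t-1),f_N(x+1,t-1)\bigr)+N^{-1/4}y(x,t).
\end{equation}
There are three hypotheses on $\psi$.
\begin{itemize}
\item \emph{Equivariance:} $\psi(u+s,v+s)=\psi(u,v)+s$ for all real $u,v,s$.
\item \emph{Symmetry:} $\psi(u,v)=\psi(v,u)$ for all real $u,v$.
\item \emph{Regularity:} $\psi$ is $C^4$ on some neighborhood of $(0,0)$.
\end{itemize}
Let $p(x,t)$ be the $t$-step transition probability from $0$ to $x$ of simple symmetric random walk, and put $\Delta(x,t):=p(x+1,t)-p(x-1,t)$. The limit and the drift are described by the constants
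\begin{gather}
\beta:=4\,\partial_1^2\psi(0,0),\qquad c:=\frac{1}{24}\partial_1^4\psi(0,0)+\frac{\beta^3}{192},\label{eq:betac}\\
V:=c\biggl[(\mu_4-3\mu_2^2)\sum_{x\in\Z}\sum_{t=0}^\infty\Delta(x,t)^4+48\mu_2^2\biggr].\label{eq:V}
\end{gather}
Call $(x,t)\in\Z\times\Z_+$ \emph{even} if $x+t$ is even. When $(\sqrt Nx,Nt)$ is an even point, set
\begin{align*}
\tf_N(x,t)&:=f_N(\sqrt Nx,Nt)\\
&\qquad-\Bigl(V+\tfrac12\beta\mu_2N^{1/2}+\tfrac16\beta^2\mu_3N^{1/4}+\tfrac1{24}\beta^3(\mu_4-3\mu_2^2)+N\psi(0,0)\Bigr)t.
\end{align*}
Joining each even point $(x,t)$ to $(x+2,t)$ and $(x\pm1,t+1)$ triangulates $\R\times\R_+$. As in \cite[Section 10]{AC}, we extend $\tf_N$ to be affine on each rescaled triangle. The space $C(\R\times\R_+)$ carries the topology of locally uniform convergence, and $\xi$ denotes standard space-time white noise.

\begin{thm}\label{thm:main}
If $\beta\neq0$, then $\exp(\beta\tf_N)$ converges in law in $C(\R\times\R_+)$ to the mild solution of
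\begin{equation}\label{eq:she}
\partial_t\mathcal Z=\tfrac12\partial_x^2\mathcal Z+\sqrt{2\mu_2}\,\beta\mathcal Z\xi,\qquad\mathcal Z(\cdot,0)\equiv1,
\end{equation}
and $\tf_N$ converges in law to $\beta^{-1}\log\mathcal Z$. If $\beta=0$, then $\tf_N$ converges in law to the mild solution of
\begin{equation}\label{eq:ew}
\partial_t\mathcal H=\tfrac12\partial_x^2\mathcal H+\sqrt{2\mu_2}\,\xi,\qquad\mathcal H(\cdot,0)\equiv0.
\end{equation}
\end{thm}

This is the theorem of Adhikari and Chatterjee \cite[Theorem 1.1]{AC}, with their $C^6$ hypothesis weakened to $C^4$ and with the following corrections.

\begin{remark}
The statement in the arXiv version of \cite{AC} has $\beta=\partial_1^2\psi(0,0)$, and has $\beta^3/12$ in the definition of $c$. The proof there, however, works with the values \eqref{eq:betac}; see \cite[(2.6)]{AC}. The factor $4$ arises because the two neighbors in \eqref{eq:model} are at distance $2$.

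Also, the formula for $V$ in \cite{AC} counts only one of the three pairings in the fourth moment \eqref{eq:fourth} below. For example, take $\psi(u,v)=\frac12(u+v)+(u-v)^4$ and standard Gaussian noise. Then \eqref{eq:V} gives $V=48$, while the formula in \cite{AC} gives $16+2\sum\Delta^4\le24$. The conclusion of Theorem \ref{thm:main} determines the drift up to $o(1)$, so these corrections cannot be avoided.
\end{remark}

\subsection{Background}
The field $\beta^{-1}\log\mathcal Z$ is the Cole--Hopf solution \cite{BG} of the Kardar--Parisi--Zhang equation \cite{KPZ}
\[
\partial_tf=\tfrac12\partial_x^2f+\tfrac{\beta}{2}(\partial_xf)^2+\sqrt{2\mu_2}\,\xi.
\]
Weak universality is the prediction that this equation is the limit of many growth models with weak noise or weak asymmetry. The results nearest to Theorem \ref{thm:main} concern:
\begin{itemize}
\item directed polymers at intermediate disorder \cite{AKQ}, which correspond to one particular $\psi$;
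\item continuum equations with a general nonlinearity, treated by regularity structures \cite{HQ,HX};
\item the recursion \eqref{eq:model} with noise smaller than $N^{-1/4}$ by a power of $N$, where the limit is Gaussian \cite{LLWZ}.
\end{itemize}
At the scale $N^{-1/4}$ and for general $\psi$, the only earlier proof we know is that of \cite{AC}. We keep its plan: compare the surface with a polymer, approximate the polymer's gradient by a local linear function of the noise, and propagate the error by a maximum principle. The martingale bounds and the splitting of sums into residue classes are also taken from \cite{AC}. The simplification comes from three changes.

First, \cite{AC} bounds positive moments of the partition function by a replica computation and generating functions for random walk intersections. For negative moments it uses, in addition, the concentration argument of \cite[Lemma 6.1]{C}, which is proved there for Lipschitz images of Gaussian noise; see also \cite{CH02,MF}. We obtain all these moments at once from a Lyapunov function, with no concentration inequality. The idea of controlling the overlap by a quadratic form built from the Green function of two walks is due to Carmona and Hu \cite{CH06}, who used it to prove localization; see also \cite{JL}. Here we combine such a form with a power of the total mass.

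Second, we linearize the gradient directly in the recursion for the height. This needs only the H\"older estimate that also gives tightness. It replaces the analysis of ratios of partition functions in \cite[Section 7]{AC}, and it covers $\beta=0$ as well.

Third, the renormalization term in \cite{AC} requires both a gradient estimate and a law of large numbers. We use a centered and damped corrector, which is so small that no gradient estimate is needed. Damped correctors and perturbed test functions are standard in homogenization \cite{KV,E}.

Apart from textbook probability, the only result we quote is the convergence of the polymer itself \cite{AKQ}. It is also an input to \cite{AC}, and we need it only for finite-dimensional distributions.

\subsection{Outline of the paper}
Sections \ref{sec:conv} and \ref{sec:poly} fix notation and introduce the polymer surface $h$. Sections \ref{sec:bounds} and \ref{sec:moments} prove a H\"older estimate for $h$, from which Section \ref{sec:grad} derives the local form of its gradient. Section \ref{sec:main} shows that $f_N$ and $h$ differ by a deterministic drift and a vanishing error. Section \ref{sec:end} passes to the limit.

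\section{Conventions}\label{sec:conv}
Put $\ve:=N^{-1/4}$ and fix $b>0$. All discrete times below lie in $[0,bN]$. We write $\|\cdot\|_q$ for the $L^q(\P)$ norm, where $q\ge2$ is arbitrary. The notations $A\lesssim B$ and $A=O(B)$ mean that $|A|\le CB$ for all large $N$. The constant and the threshold for $N$ may depend on $b$, $\psi$, the law of the noise and the order of the moment being estimated, but not on the space-time points.

For a field $g$ on $\Z\times\Z_+$, let $g_t:=g(\cdot,t)$ and
\[
Pg_t(x):=\tfrac12\bigl(g_t(x+1)+g_t(x-1)\bigr),\qquad\nabla g_t(x):=g_t(x+1)-g_t(x-1).
\]
Thus $P^j$ is convolution with $p(\cdot,j)$, and $\nabla P^j$ is convolution with $\Delta(\cdot,j)$.

Define $\phi(u):=\psi(u/2,-u/2)-\psi(0,0)$. By equivariance,
\[
\psi(u,v)=\psi(0,0)+\tfrac12(u+v)+\phi(u-v).
\]
The function $\phi$ is even and $C^4$ near zero. It satisfies $\phi(0)=0$, $\phi''(0)=\beta/4$ and $\phi^{(4)}(0)=\partial_1^4\psi(0,0)$. Let $\lambda:=\beta^{-1}\log m(\beta\ve)$, with $\lambda:=0$ if $\beta=0$. Expanding in cumulants gives
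\begin{equation}\label{eq:cumulant}
N\lambda=\tfrac12\beta\mu_2N^{1/2}+\tfrac16\beta^2\mu_3N^{1/4}+\tfrac1{24}\beta^3(\mu_4-3\mu_2^2)+O(\ve).
\end{equation}
The field $f_t(x):=f_N(x,t)-(\psi(0,0)+\lambda)t$ solves
\begin{equation}\label{eq:frec}
f_{t+1}=Pf_t+\phi(\nabla f_t)+\ve y_{t+1}-\lambda,\qquad f_0=0.
\end{equation}

For martingale differences $d_1,\ldots,d_n$, Burkholder's inequality \cite{B} followed by Minkowski's gives
\begin{equation}\label{eq:burk}
\Bigl\|\sum_id_i\Bigr\|_q^2\le C_q\sum_i\|d_i\|_q^2.
\end{equation}
We also use a few facts about the walk. The standard ones are $p(z,j)\lesssim(1+j)^{-1/2}$ and
\begin{equation}\label{eq:rw1}
\sum_zp(z,j)^2=p(0,2j)=\max_zp(z,2j),\qquad\sum_{j\ge0}r^jp(0,2j)=(1-r)^{-1/2}\quad(0<r<1).
\end{equation}
For even $k$, Parseval's identity and Fej\'er's integral give
\begin{equation}\label{eq:rw2}
\sum_{j\ge0}\sum_z\bigl(p(z+k,j)-p(z,j)\bigr)^2=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{4\sin^2(k\omega/2)}{\sin^2\omega}\,d\omega=2|k|.
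\end{equation}
In particular $\sum_{j,z}\Delta(z,j)^2=4$. Finally, the binomial formula for $p$ shows that $\Delta(z,j-1)=-2z\,p(z,j)/j$. Since $p(\cdot,j)$ has variance $j$, it follows that
\begin{equation}\label{eq:rw3}
\sum_z|\Delta(z,j-1)|\,|z|^{1/2}=\frac2j\sum_zp(z,j)|z|^{3/2}\le2j^{-1/4}\qquad(j\ge1).
\end{equation}

\section{The polymer surface}\label{sec:poly}
Let $\poly(u):=\beta^{-1}\log\cosh(\beta u/2)$, with $\poly:=0$ if $\beta=0$. Then $|\poly(u)|\le|\beta|u^2/8$ for all $u$, and
\begin{equation}\label{eq:polytaylor}
\poly(u)=\frac\beta8u^2-\frac{\beta^3}{192}u^4+O(u^6).
\end{equation}
The polymer surface is driven by the same noise as $f$:
\begin{equation}\label{eq:hrec}
h_{t+1}=Ph_t+\poly(\nabla h_t)+\ve y_{t+1}-\lambda,\qquad h_0=0.
\end{equation}
When $\beta\ne0$, this says that $X_t:=e^{\beta h_t}$ obeys the linear recursion
\begin{equation}\label{eq:Xrec}
X_{t+1}=w_{t+1}\,PX_t,\qquad X_0=1,\qquad\text{where }w_t(x):=\frac{e^{\beta\ve y_t(x)}}{m(\beta\ve)}.
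\end{equation}
So $X$ is the normalized point-to-line partition function of the directed polymer. The weights $w_t(x)$ are i.i.d. Since $m$ is finite near zero, $m(\beta\ve)=1+O(\ve^2)$ and $|e^s-1|\le|s|e^{|s|}$, a generic weight $w$ satisfies
\begin{equation}\label{eq:w}
\E w=1,\qquad\|w-1\|_q\lesssim\ve,\qquad\|w\|_q+\|1/w\|_q\lesssim1.
\end{equation}

\begin{thm}[Alberts, Khanin and Quastel {\cite[Theorem 2.1 and Section 6.2]{AKQ}}]\label{thm:akq}
Let $\beta\ne0$. Fix finitely many points $(x_i,t_i)\in\R\times\R_+$, and let $(x_i^N,t_i^N)$ be an even point nearest to $(\sqrt Nx_i,Nt_i)$. Then $(X(x_i^N,t_i^N))_i$ converges in law to $(\mathcal Z(x_i,t_i))_i$, where $\mathcal Z$ solves \eqref{eq:she}.
\end{thm}

In \cite{AKQ} the paths run forward in time from their fixed endpoint and collect no weight there, and the noise has unit variance. The form above follows by reversing time, inserting the factor $w_t(x)=1+O(\ve)$, and writing $\beta y$ as $|\beta|\sqrt{\mu_2}$ times a variable of unit variance.

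\section{Bounds on the polymer}\label{sec:bounds}
We need two bounds. The first is proved in the next section, and the second is deduced from it here.

\begin{thm}\label{thm:moments}
Let $\beta\ne0$. For every integer $\theta$, positive or negative, $\E[X_t(x)^\theta]\lesssim1$.
\end{thm}

\begin{thm}\label{thm:holder}
Let $\beta$ be arbitrary. If $x+t$ and $x'+t'$ have the same parity, then
\[
\|h_t(x)-h_{t'}(x')\|_q\lesssim\ve\bigl(|x-x'|^{1/2}+|t-t'|^{1/4}\bigr).
\]
\end{thm}

\begin{proof}
If $\beta=0$, put $X:=h$. In both cases $X_t=PX_{t-1}+\zeta_t$, where $\zeta_t=(w_t-1)PX_{t-1}$ if $\beta\ne0$ and $\zeta_t=\ve y_t$ if $\beta=0$. Any finite collection of the variables $\zeta_t(z)$, listed in order of time, is a martingale difference sequence. Moreover $\|\zeta_t(z)\|_q\lesssim\ve$, by \eqref{eq:w} and Theorem \ref{thm:moments}. For $0\le n\le t$,
\[
X_t=P^nX_{t-n}+\sum_{j=0}^{n-1}P^j\zeta_{t-j}.
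\]
First take $n=t$. As $X_0$ is constant, \eqref{eq:burk} and \eqref{eq:rw2} give $\|X_t(x)-X_t(x')\|_q\lesssim\ve|x-x'|^{1/2}$ whenever $x-x'$ is even. Next, assume $t'\le t$ and take $n=t-t'$. Every $z$ with $p(x-z,n)>0$ has the parity of $x'$. Hence the bound just proved, together with \eqref{eq:burk} and \eqref{eq:rw1}, yields
\begin{align*}
\|X_t(x)-X_{t'}(x')\|_q&\lesssim\ve\sum_zp(x-z,n)|z-x'|^{1/2}+\ve\Bigl(\sum_{j<n}p(0,2j)\Bigr)^{1/2}\\
&\lesssim\ve\bigl(|x-x'|^{1/2}+n^{1/4}\bigr).
\end{align*}
This is the claim if $\beta=0$. If $\beta\ne0$, apply the inequality $|\log s-\log s'|\le|s-s'|(1/s+1/s')$, the Cauchy--Schwarz inequality, and Theorem \ref{thm:moments} with negative $\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm:moments}}\label{sec:moments}
For a nonzero, finitely supported $\nu:\Z\to\R_+$, let $M(\nu):=\sum_z\nu(z)$ and $I(\nu):=\sum_z\nu(z)^2$. Take $\kappa\in(0,1)$, to be chosen later, and put $r:=1-\kappa^2$. Define
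\[
Q(\nu):=\kappa\sum_{j\ge1}r^jI(P^j\nu),\qquad L(\nu):=M(\nu)^\theta+M(\nu)^{\theta-2}Q(\nu).
\]
The quadratic form $Q$ has coefficients $\kappa\sum_{j\ge1}r^jp(z-z',2j)$, and these lie in $[0,1]$ by \eqref{eq:rw1}. Writing $\partial_z$ for the derivative with respect to $\nu(z)$, we therefore have $0\le Q\le M^2$, $0\le\partial_zQ\le2M$ and $0\le\partial_z^2Q\le2$. Consequently
\begin{equation}\label{eq:L}
M^\theta\le L\le2M^\theta,\qquad|\partial_z^2L|\le C_\theta M^{\theta-2},
\end{equation}
where $C_\theta$ depends only on $\theta$. We will show that, for a suitable $\kappa$, the decrease of $L$ under $P$ compensates for its increase under the noise.

\smallskip
\emph{Step 1: averaging.} By definition, $Q(\nu)=r\bigl(\kappa I(P\nu)+Q(P\nu)\bigr)$. Since $M(P\nu)=M(\nu)$, this gives
\begin{equation}\label{eq:heat}
L(P\nu)+\kappa M(P\nu)^{\theta-2}I(P\nu)\le L(\nu)/r.
\end{equation}

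\emph{Step 2: noise.} Let $w=(w(z))_{z\in\Z}$ be one row of weights. We claim that there is a constant $A>0$, independent of $N$, $\kappa$ and $\nu$, such that for large $N$,
\begin{equation}\label{eq:noise}
\E L(w\nu)\le L(\nu)+A\ve^2M(\nu)^{\theta-2}I(\nu).
\end{equation}
Both sides are homogeneous of degree $\theta$ in $\nu$, so we may assume $M(\nu)=1$. Pass from $\nu$ to $w\nu$ by inserting the weights one site at a time, and apply Taylor's formula to the change of $L$ at the site $z$. The linear term is $w(z)-1$ times a function of the weights inserted earlier, so it has mean zero. By \eqref{eq:L}, the remainder is at most
\[
C_\theta\,\nu(z)^2(w(z)-1)^2M(w'\nu)^{\theta-2},
\]
where each $w'(z')$ lies between $1$ and $w(z')$. Since $\theta$ is an integer, $s\mapsto s^{\theta-2}$ is convex and monotone on $(0,\infty)$. Jensen's inequality then gives
\[
M(w'\nu)^{\theta-2}\le\sum_{z'}\nu(z')\bigl(1+w(z')^{\theta-2}\bigr),
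\]
and the right side has $L^2$ norm $O(1)$ by \eqref{eq:w}. By Cauchy--Schwarz and \eqref{eq:w}, the expected remainder is $O(\ve^2\nu(z)^2)$. Summing over $z$ proves \eqref{eq:noise}.

\smallskip
\emph{Step 3: iteration.} Choose $\kappa:=A\ve^2$, so that $r=1-A^2/N$. Apply \eqref{eq:noise} to $P\nu$ and then use \eqref{eq:heat}. The result is
\begin{equation}\label{eq:lyap}
\E L(wP\nu)\le L(\nu)/r.
\end{equation}
Fix $x$ and $t\ge1$. Let $\nu_0$ be the indicator of $\{x\}$, and let $\nu_j:=w_{t-j}P\nu_{j-1}$ for $1\le j<t$. By \eqref{eq:Xrec} and the symmetry of $P$, we have $X_t(x)=w_t(x)M(\nu_{t-1})$, and the two factors are independent. Since $w_{t-j}$ is independent of $\nu_{j-1}$, \eqref{eq:L} and \eqref{eq:lyap} give
\[
\E[M(\nu_{t-1})^\theta]\le\E L(\nu_{t-1})\le2(1-A^2/N)^{-bN}\lesssim1.
\]
Together with \eqref{eq:w}, this proves the theorem.\qed

\section{A further estimate for the polymer gradient}\label{sec:grad}
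Let $u_t:=\nabla h_t$. Theorem \ref{thm:holder} gives
\begin{equation}\label{eq:u}
\|u_t(x)\|_q\lesssim\ve.
\end{equation}
Let $T$ be the smallest odd integer with $T\ge\ve^{-1/2}$. For $t\ge T$, define
\[
K_t:=\sum_{j=0}^{T-1}\nabla P^jy_{t-j}.
\]
The law of $K_t(x)$ does not depend on $(x,t)$, and $\|K_t(x)\|_q\lesssim1$ by \eqref{eq:burk} and \eqref{eq:rw2}. As $K_t(x)$ is a weighted sum of independent centered variables,
\begin{equation}\label{eq:fourth}
\E[K_t(x)^4]=(\mu_4-3\mu_2^2)\sum_{j<T}\sum_z\Delta(z,j)^4+3\mu_2^2\Bigl(\sum_{j<T}\sum_z\Delta(z,j)^2\Bigr)^2.
\end{equation}
Because $\sum_{j,z}\Delta(z,j)^2=4$, this converges to the bracket in \eqref{eq:V} as $N\to\infty$.

\begin{lmm}\label{lmm:linear}
For $t\ge T$, we have $\|u_t(x)-\ve K_t(x)\|_q\lesssim\ve^{9/8}$.
\end{lmm}

\begin{proof}
Iterate \eqref{eq:hrec} $T$ times and apply $\nabla$. Since $\sum_z\Delta(z,T)=0$, we obtain
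\[
u_t(x)-\ve K_t(x)=\sum_z\Delta(z,T)\bigl(h_{t-T}(x-z)-h_{t-T}(x)\bigr)+\sum_{j=0}^{T-1}\nabla P^j\poly(u_{t-1-j})(x).
\]
Only even $z$ contribute to the first sum, because $T$ is odd. By Theorem \ref{thm:holder} and \eqref{eq:rw3}, its norm is $O(\ve T^{-1/4})=O(\ve^{9/8})$. For the second sum, use $\sum_z|\Delta(z,j)|\le2$, $|\poly(u)|\lesssim u^2$ and \eqref{eq:u}. Its norm is $O(T\ve^2)=O(\ve^{3/2})$.
\end{proof}

\section{The main argument}\label{sec:main}
Fix $a>0$ such that $\phi$ is $C^4$ near $[-a,a]$ and $|\phi'|\le1/2$ on $[-a,a]$. Since $\phi'(0)=0$, we also have $|\phi'(u)|\lesssim|u|$ there. Let $\chi$ be a compactly supported $C^1$ function that equals $\phi-\poly$ on $[-a,a]$. By \eqref{eq:betac} and \eqref{eq:polytaylor}, the derivatives of $\chi$ at zero vanish up to order three, and the fourth equals $24c$. Thus
\begin{equation}\label{eq:chi}
\lim_{u\to0}\frac{\chi(u)}{u^4}=c,\qquad\text{and}\qquad|\chi(u)|\lesssim u^4,\quad|\chi'(u)|\lesssim|u|^3\quad\text{for all }u\in\R.
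\end{equation}
Write $K:=K_T(0)$ and set $v:=\E\chi(\ve K)$. The variable $K$ is bounded in $L^8$, so Cauchy--Schwarz and bounded convergence give $Nv-c\,\E K^4\to0$. By \eqref{eq:fourth},
\begin{equation}\label{eq:v}
Nv\to V.
\end{equation}
Define the damped corrector by
\begin{equation}\label{eq:Y}
Y_{t+1}=(1-\ve)PY_t+\chi(u_t)-v,\qquad Y_0=0.
\end{equation}
We will see that $h_t+vt+Y_t$ solves \eqref{eq:frec} up to an error of roughly $\ve|Y|$ per step. There are $O(\ve^{-4})$ steps, so we need $Y$ to be smaller than $\ve^3$ by a power of $\ve$.

\begin{lmm}\label{lmm:Y}
We have $\|Y_t(x)\|_q\lesssim\ve^{25/8}$.
\end{lmm}

\begin{proof}
Put $\alpha_s:=(1-\ve)^{t-1-s}$ for $0\le s<t$. Then $\sum_s\alpha_s^2\le\sum_s\alpha_s\le1/\ve$, and
\[
Y_t(x)=\sum_{s=0}^{t-1}\alpha_sP^{t-1-s}\bigl(\chi(u_s)-v\bigr)(x).
\]
By \eqref{eq:u} and \eqref{eq:chi}, each term has norm $O(\ve^4)$. So the terms with $s<T$ contribute $O(\ve^{7/2})$. For $s\ge T$, Lemma \ref{lmm:linear}, \eqref{eq:chi} and H\"older's inequality give
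\[
\|\chi(u_s(z))-\chi(\ve K_s(z))\|_q\lesssim\ve^3\ve^{9/8}.
\]
Replacing $u_s$ by $\ve K_s$ in all these terms therefore costs $O(\ve^{25/8})$.

What remains is $\sum_{T\le s<t}\alpha_sW_s$, where $W_s:=P^{t-1-s}(\chi(\ve K_s)-v)(x)$. Each $W_s$ has mean zero and norm $O(\ve^4)$, and depends only on $y_{s-T+1},\ldots,y_s$. Hence the $W_s$ with $s$ in a fixed residue class modulo $T$ are independent. Apply \eqref{eq:burk} within each class, and Cauchy--Schwarz over the $T$ classes, to get
\[
\Bigl\|\sum_{T\le s<t}\alpha_sW_s\Bigr\|_q\lesssim\ve^4\Bigl(T\sum_s\alpha_s^2\Bigr)^{1/2}\lesssim\ve^{13/4}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:compare}
Let $\Lambda:=\{(x,t)\in\Z\times\Z_+:|x|+t\le bN\}$. As $N\to\infty$,
\[
\max_{(x,t)\in\Lambda}|f_t(x)-h_t(x)-Vt/N|\to0\quad\text{in probability.}
\]
\end{thm}

\begin{proof}
Let $\Omega$ be the event that $|u_t(x)|\le\ve^{0.95}$ and $|Y_t(x)|\le\ve^{3.1}$ for all $(x,t)\in\Lambda$. The set $\Lambda$ has $O(\ve^{-8})$ points. By \eqref{eq:u}, Lemma \ref{lmm:Y} and Markov's inequality with $q=400$, we have $\P(\Omega^c)\lesssim\ve^2$. From now on we work on $\Omega$, with $N$ larger than a deterministic threshold.

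Let $g_t:=h_t+vt+Y_t$. Suppose that $(x,t+1)\in\Lambda$, so that $(x,t)$ and $(x\pm1,t)$ are in $\Lambda$ too. Then $|u_t(x)|\le a$, and so $\poly+\chi=\phi$ at $u_t(x)$. Adding \eqref{eq:hrec} and \eqref{eq:Y} shows that, at the site $x$,
\[
g_{t+1}=Pg_t+\phi(\nabla g_t)+\ve y_{t+1}-\lambda+e_t,\qquad e_t:=\phi(u_t)-\phi(u_t+\nabla Y_t)-\ve PY_t.
\]
Now $|\nabla Y_t(x)|\le2\ve^{3.1}$, and $|\phi'(u)|\lesssim|u|$ on $[-a,a]$. Hence $|e_t(x)|\lesssim\ve^{0.95}\ve^{3.1}$, which gives $|e_t(x)|\le\ve^{4.04}$ for large $N$.

Put $D:=f-g$. We show by induction on $t$ that
\begin{equation}\label{eq:induct}
|D_t(x)|\le t\ve^{4.04}\qquad\text{for all }(x,t)\in\Lambda.
\end{equation}
At time zero, $D_0=0$. Assume the bound at time $t$, and let $(x,t+1)\in\Lambda$. Then $|\nabla g_t(x)|\le2\ve^{0.95}$ and $|\nabla D_t(x)|\le2b\ve^{0.04}$, so both $\nabla g_t(x)$ and $\nabla f_t(x)$ lie in $[-a,a]$. Subtract the recursion for $g$ from \eqref{eq:frec}. By the mean value theorem, there is a number $B$ with $|B|\le1/2$ such that
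\[
D_{t+1}(x)=\bigl(\tfrac12+B\bigr)D_t(x+1)+\bigl(\tfrac12-B\bigr)D_t(x-1)-e_t(x).
\]
The first two terms form a convex combination, so \eqref{eq:induct} holds at time $t+1$.

It follows that on $\Omega$ the maximum in the statement is at most $b\ve^{0.04}+\ve^{3.1}+b|Nv-V|$. This tends to zero by \eqref{eq:v}.
\end{proof}

\section{Completing the proof of Theorem \ref{thm:main}}\label{sec:end}
Interpolate $h$ from the even points, using the same triangulation as before, and set $\tih_N(x,t):=h(\sqrt Nx,Nt)$. Since $b$ is arbitrary, Theorem \ref{thm:compare} and \eqref{eq:cumulant} show that $\tf_N-\tih_N\to0$ in probability, uniformly on compact sets. It is therefore enough to find the limit of $\tih_N$.

The bound of Theorem \ref{thm:holder} extends to the interpolated field. For two points at distance at least $1$, move each to a vertex of its triangle, at a cost of $O(\ve)$ in $L^q$. For two closer points, the segment between them meets a bounded number of triangles, and on each of these the slope has $L^q$ norm $O(\ve)$. After rescaling we obtain, for bounded times,
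\[
\|\tih_N(x,t)-\tih_N(x',t')\|_q\lesssim|x-x'|^{1/2}+|t-t'|^{1/4}.
\]
Since $\tih_N(\cdot,0)\equiv0$, Kolmogorov's criterion shows that the sequence $\tih_N$ is tight in $C(\R\times\R_+)$. Let $F$ be a subsequential limit in law. The same bound allows us to compute the finite-dimensional distributions of $F$ by evaluating $h$ at nearest even points.

Suppose that $\beta\ne0$. By Theorem \ref{thm:akq}, the continuous fields $e^{\beta F}$ and $\mathcal Z$ have the same finite-dimensional distributions, and hence the same law. Thus $\tf_N$ converges in law to $\beta^{-1}\log\mathcal Z$, and $\exp(\beta\tf_N)$ converges in law to $\mathcal Z$.

Suppose that $\beta=0$. Then $h_t=\ve\sum_{s=1}^tP^{t-s}y_s$ is linear in the noise, with coefficients at most $\ve$, and
\[
\E[h_t(x)h_{t'}(x')]=\mu_2N^{-1/2}\sum_{s=1}^{t\wedge t'}p(x-x',t+t'-2s).
\]
Let $\varrho(x,t):=(2\pi t)^{-1/2}e^{-x^2/2t}$. The local limit theorem, with the bound $p(z,j)\lesssim(1+j)^{-1/2}$ for domination, shows that along even points the rescaled covariance converges to
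\[
2\mu_2\int_0^{t\wedge t'}\varrho(x-x',t+t'-2s)\,ds.
\]
This is the covariance of the centered Gaussian field $\mathcal H$ in \eqref{eq:ew}. By the Lindeberg central limit theorem, $F$ has the law of $\mathcal H$.\qed

\end{document}
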